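\documentclass{amsart}
\usepackage[left=2.3cm,right=2.3cm,top=2.3cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\G}{\mathrm{G}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\o}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\w}{\wedge}
\newcommand{\ve}{\varepsilon}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\half}{\tfrac12}

\begin{document}
\title{Coupled half-flat structures on closed six-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C10 (primary), 53C15, 53C29, 57R15 (secondary)}

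\begin{abstract}
We determine the closed six-manifolds which carry a coupled half-flat $\SU(3)$-structure: they are exactly the spin manifolds, whatever their fundamental group. More precisely, every $\SU(3)$-structure on a closed six-manifold is homotopic to a real-analytic coupled one, and the cohomology class of $\o^2$ can be prescribed freely. The underlying differential relation is not ample, so convex integration alone does not apply. The main step is the removal of a model singularity by a surgery inside a twistor space. As an application, every closed spin six-manifold is the link of a Riemannian cone with a closed $\G_2$-structure.
\end{abstract}

\maketitle

\section{Introduction}

An $\SU(3)$-structure on a six-manifold $M$ is given by the fundamental form $\o$ of an almost Hermitian structure and a $(3,0)$-form $\Psi$ of the standard constant length. One exists if and only if $M$ is orientable and spin. The structure is \emph{half-flat} \cite{CS} when $\o^2$ and $\Re\Psi$ are closed, and \emph{coupled} when
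\begin{equation}\label{coupled}
d\o=c\,\Re\Psi\qquad\text{for a constant } c\neq0 .
\end{equation}
Coupled structures are half-flat. Their intrinsic torsion has at most nine non-zero components, compared with twenty-one for a general half-flat structure. They include the nearly K\"ahler structures, they describe the links of cones with closed $\G_2$-structures, and they form the torsion class required for supersymmetric $\mathrm{AdS}_4$ vacua of type IIA supergravity with $\SU(3)$-structure \cite{LT}. See \cite{FR2} for a survey.

The question which manifolds carry such structures has mostly been studied in the presence of symmetry. Left-invariant half-flat structures are treated by Conti \cite{C}, by Schulte-Hengesbach \cite{SH} and by Freibert and Schulte-Hengesbach \cite{FS1,FS2}, and many Lie algebras turn out to be obstructed. Invariant coupled structures are much rarer. Fino and Raffero \cite{FR1} showed that only two nilpotent Lie algebras admit one. Other examples live on homogeneous spaces and twistor spaces \cite{FR2}, and recently Fino, Sferruzza and Tolcachier \cite{FST} found new locally homogeneous ones.

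This article solves the existence problem on closed manifolds without any symmetry. We first drop the requirement that $c$ be constant. Call a pair $(\o,\rho)$ \emph{positive} if $\rho$ is a positive multiple of $\Re\Psi$ for an $\SU(3)$-structure $(\o,\Psi)$. Call a closed four-form $\s$ \emph{positive} if $\s=\half\o^2$ and $(\o,d\o)$ is positive everywhere. The sign of $\o$ is irrelevant here, and we fix it by an orientation. Thus positive four-forms correspond to quasi-K\"ahler structures with nowhere vanishing $d\o$.

\begin{theorem}\label{Th1}
Let $M$ be a closed six-manifold with a positive pair $(\o',\rho')$ and a closed four-form $\s'$. Suppose that $\s'=\half\o'^2$ and $\rho'=d\o'$ near a closed, possibly empty, subset $A$. Then $\s'$ is cohomologous to a positive four-form $\half\o^2$ which equals $\s'$ near $A$, and $(\o,d\o)$ is homotopic to $(\o',\rho')$ through positive pairs.
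\end{theorem}

Making $|d\o|$ constant is a non-linear differential equation. Solving it gives our main result.

\begin{theorem}\label{Th2}
Let $M$ be a closed six-manifold and let $\mathfrak a\in H^4(M;\bR)$. Every $\SU(3)$-structure on $M$ is homotopic to a real-analytic coupled $\SU(3)$-structure with $[\o^2]=\mathfrak a$. In particular, $M$ admits a coupled half-flat structure if and only if it is orientable and spin.
\end{theorem}

For instance, every compact quotient of a six-dimensional Lie group by a lattice has a coupled structure. So none of the obstructions in \cite{C,SH,FS1,FS2,FR1} survives when invariance is dropped. The theorem also covers the six-torus and all closed hyperbolic spin six-manifolds, and it realises every finitely presented fundamental group.

The closest earlier results are the $h$-principles for a single closed stable form due to Crowley and Nordstr\"om \cite{CN}, Donaldson \cite{D} and Mayther \cite{Ma}. These rest on Gromov's general methods \cite{G}. Positivity, however, meets each principal subspace in a proper convex set, so convex integration cannot produce it. We use convex integration only to reach a weaker condition, and then concentrate the remaining defect along finitely many three-discs. The strategy of reducing to model singularities is that of Borman, Eliashberg and Murphy \cite{BEM} in contact topology. The new ingredient is Proposition \ref{filling}, which removes our singularity locally, with no analogue of an overtwisted disc. We make no claim about families of coupled structures or about the symplectic case $c=0$.

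\section{Existence theory for positive four-forms}

\subsection{Stable forms and convex integration}
From now on a \emph{pair} $(\o,\rho)$ consists of a non-degenerate two-form and a three-form with $\o\w\rho=0$. If $\half\o^2$ is closed, then $(\o,d\o)$ is a pair. On $\bR^3\times\bR^3$ put
\[
\o_0=\sum dy_i\w dx_i,\qquad
\rho_\lambda=dy_1\w dx_{23}+dy_2\w dx_{31}+dy_3\w dx_{12}-\lambda\,dy_{123}.
\]
Let $q(\o,\rho)$ be Hitchin's quartic invariant \cite{H1} of $\rho$ divided by $(\o^3)^2$, scaled so that $q(\o_0,\rho_\lambda)=\lambda$. If $q>0$, then $\rho$ defines a complex structure for which $\o$ has type $(1,1)$, and the pair is positive exactly when $\o$ is definite. Hence positivity is open and closed among pairs with $q>0$. The positive pairs are those equivalent to some $(\o_0,\rho_\lambda)$ with $\lambda>0$. For two-forms $\eta,\sa,\sbb$ on $\bR^4$ one has
\begin{equation}\label{quartic}
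q\big(e^{01}+\eta,\ e^0\w\sa+e^1\w\sbb\big)=\mathrm{const}\cdot\big(\sa^2\sbb^2-(\sa\cdot\sbb)^2\big),\qquad \mathrm{const}>0,
\end{equation}
where the products are wedge products divided by $\eta\w\eta$.

Call a pair \emph{admissible} if it is equivalent to $(\o_0,\rho_\lambda)$ for some $\lambda\in\bR$. The \emph{slice} through $\rho$ in the direction of a covector $\vartheta\ne0$ is the affine space of all $\rho+\vartheta\w\sa$ with $\vartheta\w\sa\w\o=0$. The next lemma is proved in the Appendix.

\begin{lemma}\label{algebra}
\begin{enumerate}[(a)]
\item Admissibility is an open condition on pairs.
\item Each component of the admissible part of a slice has the whole slice as its convex hull.
\item Let $(\o,\rho)$ be a field of admissible pairs on a vector bundle over a compact manifold. Near $\{q\le0\}$ there is a reduction to the diagonal subgroup $\SO(3)$ in whose frames $(\o,\rho)=(\o_0,\rho_q)$.
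\end{enumerate}
\end{lemma}

\begin{lemma}\label{corrugation}
Let $\s=\half\o^2$ be closed and let $\phi$ be a coordinate function on a chart. Let $\sa(p,s)$ be a family of two-forms with compact support in the chart, periodic in $s$ with mean zero, and with $d\phi\w\sa\w\o=0$. For large $N$ there are closed forms $\half\o_N^2$, cohomologous to $\s$ and equal to it outside the chart, such that
\[
\o_N=\o+O(1/N),\qquad d\o_N=d\o+d\phi\w\sa(\cdot,N\phi)+O(1/N)\qquad\text{in } C^0 .
\]
\end{lemma}

\begin{proof}
Let $B$ be periodic in $s$ with $\partial_s^2B=\sa$, and let $V$ be a vector field with $d\phi(V)=1$. Add to $\s$ the differential of $N^{-2}V\hook(\o\w B(\cdot,N\phi))$. Its leading term is $N^{-1}\o\w\partial_sB$. Hence $\o_N=\o+N^{-1}\partial_sB+N^{-2}\Gamma(\cdot,N\phi,1/N)$ with $\Gamma$ smooth and periodic.
\end{proof}

\begin{proposition}\label{admissible}
Theorem \ref{Th1} holds if, in its conclusion, the pair $(\o,d\o)$ and the homotopy are only required to be admissible.
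\end{proposition}

\begin{proof}
Write four-forms as $\pi\hook\mathrm{vol}$ with $\pi$ a bivector. The forms $\half\o^2$ are those with $\mathrm{Pf}(\pi)>0$. On a principal subspace $\pi+\Lambda^2\ker\vartheta$, the Pfaffian is either zero or the pull-back of a quadratic form of signature $(3,3)$ by an affine surjection. So the condition is open and ample. Gromov's relative $h$-principle for such first-order relations \cite{G,EM}, see also \cite{Ma}, gives a closed form $\half\o^2$ in the class of $\s'$ and a homotopy from $\o'$ to $\o$, fixed near $A$. Carrying $\rho'$ along, we get a positive pair $(\o,\rho)$.

The forms $\vartheta\w\sa$ annihilated by $\o$ span the irreducible module of primitive three-forms. Thus $\rho=d\o+\sum_j d\phi_j\w\sa_j$, a finite sum of primitive terms supported in charts disjoint from $A$. We remove these terms one at a time. By Lemma \ref{algebra}(a),(b) and the loop lemma of convex integration \cite{G,EM}, the constant loops $\sa_1(p)$ can be deformed, with compact support in the chart, to loops $\sa(p,s)$ of mean zero, while
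\[
d\o+d\phi_1\w\sa(p,s)+\sum_{j\ge2}d\phi_j\w\sa_j
\]
stays admissible. Apply Lemma \ref{corrugation} with $N$ large. Adjust the other $\sa_j$ slightly, keeping their supports, so that their terms are primitive for $\o_N$. The new admissible pair is homotopic to the old one and has one term fewer.
\end{proof}

Until the end of Section \ref{sec:Th1}, the symbol $O(\cdot)$ refers to every $C^k$-norm. We often use two observations.

\begin{lemma}\label{linear}
\begin{enumerate}[(a)]
\item If $\o_1$ is closed and $(\o_1,d\eta)$ is positive, then $\half m^2\o_1^2+m\,\o_1\w\eta$ is positive for all large $m$. The threshold depends only on $C^1$-bounds for $\o_1,\eta$ and on a compact set of positive pairs containing the values of $(\o_1,d\eta)$.
\item Let a subset of $\bR^3\times\bR^3$ have as its fibres over $x$ balls of bounded radius centred at $y=0$. On this set, a closed four-form of size $O(\ve)$ has a primitive of size $O(\ve)$, uniformly in the extent of the set in $x$.
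\end{enumerate}
\end{lemma}

\begin{proof}
In (a) the two-form is $m\o_1+\eta+O(1/m)$. For (b) use the radial homotopy in $y$, noting that a four-form vanishes on $\{y=0\}$.
\end{proof}

To \emph{cut off} an exact form means to multiply a primitive by a cut-off function. If the primitive is small, this preserves positivity.

\subsection{Positive forms on sphere bundles}
Let $X$ be an oriented Riemannian three-manifold. At a point $n$ of its unit tangent bundle $SX$, let $\xi,e^1,e^2$ be an oriented orthonormal coframe of $X$ with $\xi$ dual to $n$. Let $n^1,n^2$ be the components of the covariant differential $Dn$. The forms $\xi$ and
\[
P=d\xi=n^1\w e^1+n^2\w e^2,\quad E=e^1\w e^2,\quad S=n^1\w n^2,\quad C=n^1\w e^2-n^2\w e^1
\]
are globally defined. We have $P^2=C^2=-2E\w S$, and all other products of these two-forms vanish. If $X$ has constant curvature $\kappa$, then
\[
dE=\xi\w C,\qquad dS=-\kappa\,\xi\w C,\qquad dC=2\xi\w(S-\kappa E).
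\]
For $X=\bR^3$ and $y=tn$ we find $\o_0=dt\w\xi+tP$ and $\rho_\lambda=d\eta_\lambda$. Here $\eta_\lambda=tE-\frac\lambda3t^3S$ has coefficients linear in $y$.

For $X$ of constant curvature consider, on $SX$ times an interval, the form
\begin{equation}\label{ansatz}
\o=h\,dt\w\xi+aP+bE-kS
\end{equation}
with coefficients depending on $t$. For $X=S^3$ this is part of the cohomogeneity one ansatz of \cite{FH}. A \emph{profile} is a triple of functions $(b,k,Q)$ of $t$ with
\[
b>0,\qquad b'\ge0,\qquad k'>0,\qquad Q'>0,\qquad Q>\max(0,bk).
\]
It determines $a=\sqrt{Q-bk}$ and $h=Q'/2a$.

\begin{lemma}\label{profile}
The form $\half\o^2$ is closed and positive for every profile with $b+\kappa k>0$. The same holds for $(h,a,b,k)=(1,0,1,1)$ and $\kappa=0$.
\end{lemma}

\begin{proof}
Put $z=a'-h$ and $r=b+\kappa k$. Then
\[
d\o=dt\w(zP+b'E-k'S)+r\,\xi\w C .
\]
Give $\bR^3$ the Lorentzian form $a^2+bk$. Then $\o\w d\o=0$ says that $(a,b,k)$ and $(z,b',k')$ are orthogonal. Treat all the coefficients as independent, and consider the set where these two vectors are orthogonal with positive squares, and where $h>0$, $r>0$, $ab'-zb>0$. The sign of $ab'-zb$ orients all positive planes, so this set is connected. On it $q>0$ by \eqref{quartic}. It contains $(\o_0,\rho_1)$, so it consists of positive pairs.

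The data $(1,0,1,1)$ have $z=-1$ and lie in this set. For a profile, $z=-(bk)'/2a$, which is the orthogonality. The squares are $Q>0$ and $z^2+b'k'$. The latter is positive since $z\ne0$ when $b'=0$. Finally $2a(ab'-zb)=(a^2+Q)b'+b^2k'>0$.
\end{proof}

Now let the metric be arbitrary, and let $Q,U,W$ be functions of $(x,t)\in X\times I$. Since $\xi\w E=\mathrm{vol}_X$, the form
\[
\Sigma[Q,U,W]=U\,dt\w\xi\w E+\half d\big(Q\,\xi\w P+W\,dt\w C\big)
\]
is always closed. For \eqref{ansatz} with $Q=a^2+bk$ and $Q'=2ah$ one computes
\begin{equation}\label{square}
\half\o^2=\Sigma[Q,hb,hk]-\kappa hk\,dt\w\xi\w E .
\end{equation}
To a family of profiles depending on $x$ we associate $\Sigma[Q,hb,hk]$.

\begin{lemma}\label{adiabatic}
Let $(X,g)$ and $I$ be compact. Suppose that freezing $x$ in $Q,U,W$ always gives a positive form on $S\bR^3\times I$. Then $\Sigma[Q,U,W]$, formed with the metric $R^2g$, is positive for large $R$. If $(Q,U,W)=(m^2t^2,mt,mt^3/3)$ near an end point $t=0$, the form extends smoothly and positively over the zero section of $TX$ by $y=tn$.
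\end{lemma}

\begin{proof}
In normal coordinates for $R^2g$ about $x$, the form converges smoothly to the frozen one, uniformly in $x$. For the last claim, $t\xi$, $t\,dt$ and $t^2C$ are smooth on $TX$, and the frozen pair at $y=0$ is $(m\o_0,\rho_1)$.
\end{proof}

Next let $D$ be an oriented Riemannian four-manifold, and let $\Theta_1=e^{01}+e^{23},\Theta_2,\Theta_3$ be the usual local frame of $\Lambda^+$. On the twistor space, the unit sphere bundle of $\Lambda^+$, define the closed \emph{twistor form}
\[
\s_D=\mathrm{vol}_D-\half d\sum_i(n\times Dn)_i\w\Theta_i .
\]
For a product metric $dt^2+g_X$, the sum is $-dt\w C-\xi\w P$, so $\s_D=\Sigma[1,1,1]$. By Lemma \ref{profile} the twistor form of $\bR^4$ is positive. It is the structure of Eells and Salamon \cite{ES}. In the canonical coframe, the pair of $\s_D$ depends only on the curvature of $D$ and its first covariant derivative. Hence \emph{$\s_D$ is positive wherever these two tensors are small enough}.

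The next lemma closes up a profile with negative $k$.

\begin{lemma}\label{core}
Let $X$ be the unit three-sphere and $c>0$. The form given by the profile $(b,k,Q)=(c,\,c(s^2-1),\,c^2s^2)$, $s>0$, extends to a smooth positive form when a two-sphere is added at $s=0$. The resulting piece is diffeomorphic, relative to its boundary, to $D^4\times S^2$ attached by a framing of $TS^3$.
\end{lemma}

\begin{proof}
We may take $c=1$. In polar coordinates on $\bR^4$, the tautological two-form is $s\,ds\w\xi+s^2E$. The area form of the twistor fibres is $(n^1+e^2)\w(n^2-e^1)=S-P+E$. The two-form of the twistor space is their difference, which is \eqref{ansatz} with $(h,a,b,k)=(s,1,s^2-1,1)$.

View $SS^3$ as the set of orthonormal pairs of quaternions, and let $\psi(p,n)=(\bar n,-\bar p)$. This is the geodesic flow at time $\pi/2$ followed by a reflection. It fixes $\xi$ and $P$ and sends $(E,S)$ to $(-S,-E)$. So it exchanges $b$ and $k$ and yields $(s,1,1,s^2-1)$, which is our profile. Finally, the spheres $S^3\times\{\mathrm{pt}\}\subset\bR^4\times S^2$ are the unit vector fields of one invariant framing of $S^3$. The map $\psi$ identifies them linearly with those of the other invariant framing.
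\end{proof}

\subsection{Removing a singular disc}
Let $f\ge0$ be smooth with support in the open unit ball of $\bR^3$, and put $f_R(x)=f(x/R)$. Our model is
\begin{equation}\label{model}
\s_{m,f}=\Sigma\big[m^2t^2,\ mt,\ m(\tfrac13t^3-f_R)\big]
=\half m^2\o_0^2+m\big(\o_0\w\eta_1-\half d(f_R\,dt\w C)\big).
\end{equation}
It is singular along $\mathrm{supp}f_R\times\{0\}$.

\begin{proposition}\label{filling}
For each $f$ there are $m_0,R_0$ with the following property. For all $m\ge m_0$ and $R\ge R_0$, the box $\{|x|\le10R,\ |y|\le20\}$ carries a smooth positive four-form which equals $\s_{m,f}$ near the boundary.
\end{proposition}

It is essential that $R_0$ does not depend on $m$.

\begin{proof}
We choose a constant $L$, then $m_0$, and finally $R_0$.

\emph{Step 1: reduction to $m=m_0$.} Write $df_R=f_0\xi+f_1e^1+f_2e^2$, and put
\[
\zeta=f_RS+\xi\w(f_1n^2-f_2n^1),\qquad \eta=\eta_1+\zeta .
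\]
Since $P\w(f_1n^2-f_2n^1)=-(f_1e^1+f_2e^2)\w S$, we have $\xi\w d\zeta=0$. Differentiating gives $P\w d\zeta=0$. Moreover $d\zeta=O(1/R)$ for $t\ge1$, and
\begin{equation}\label{compare}
\o_0\w\zeta=d(tf_R\,\xi\w S)=-\half d(f_R\,dt\w C)-\half d(t\,df_R\w C).
\end{equation}
The last term has a primitive of size $O(1/R)$.

Fix a convex function $G_0$ on $\bR$ which vanishes exactly on $(-\infty,0]$. Set $G(x)=G_0((|x|-9R)/L)$ and $F=|y|^2+G$, and work on $\{F\le200\}$. Put
\[
\theta=\sum\big(y_i\,dx_i-\half\partial_iG\,dy_i\big),\qquad \o_1=d\theta,\qquad \o_\alpha=d(\alpha(F)\theta).
\]
Here $u=1/\alpha$ is defined by $u=\frac1m+(\frac1{m_0}-\frac1m)\chi(F)$, where $\chi$ decreases from $1$ for $F\le81$ to $0$ for $F\ge100$. The form $\theta$ is a multiple of $d^cF$ for the complex structure of $\rho_1$, and $F$ is convex. So $\o_1$ and $\o_\alpha$ are K\"ahler forms, and $\o_\alpha\w\rho_1=0$. On the support of $\zeta$, the form $\o_\alpha$ is a combination of $dt\w\xi$ and $P$. Therefore
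\[
\s=\half\o_\alpha^2+\o_\alpha\w\eta
\]
is closed. By Lemma \ref{linear}(a) it is positive where $F\le81$ or $F\ge100$, outside $\{|x|\le R,\ t<1\}$, once $m_0$ and $R$ are large.

Consider $81\le F\le100$, where $|dF|$ has a lower bound independent of $R$. Let $v=\alpha/(\alpha+\alpha')=u/(u+|u'|)$. Let $T$ be the automorphism of the cotangent bundle which multiplies $dF$ by $v$ and fixes its orthogonal complement. Then
\[
uT\o_\alpha=(1-v)\,dF\w\theta+T\o_1
\]
is smooth in $v\in[0,1]$ and uniformly non-degenerate. Take the square root of $2u^2T\s$ for small $u$ and undo $T$. This gives $\s=\half\o^2$ with
\[
\o=\o_\alpha+\eta+u\Gamma_1+\tfrac uv\,dF\w\Gamma_2 ,
\]
where $\Gamma_1,\Gamma_2$ are smooth in the point, $u$ and $v$, with bounds independent of $m_0$, $m$ and $R$. We have $u/v=u+|u'|$ and $u|v'|\le u+|u''|$, and $dF\w du=dF\w dv=0$. Hence $|d\o-d\eta|\le\mathrm{const}/m_0$, uniformly in $m$. So $q>0$, and positivity spreads by continuity from $F=81$.

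Now push $\s$ forward by $(x,y)\mapsto(x+\half\nabla G,y)$. This map is the identity for $|x|\le9R$. It turns $\o_1$ into $\o_0$ and changes $\eta$ by $O(1/L)$. By Lemma \ref{linear} and \eqref{compare}, for large $L$ we can cut off the difference from $\s_{m,f}$ in $120\le F\le150$. By \eqref{compare} we can also arrange, cutting off in $7\le t\le8$, that the form is $\s_{m_0,f}$ on $\{|x|\le9R,\ t\le7\}$. It remains to remove the singularity of $\s_{m_0,f}$ inside this set.

\emph{Step 2: creating a twistor region.} Put $r=|x|/R$ and $\gamma=\frac13t^3-f_R$. The form $\s_{m_0,f}$ is associated with
\[
(a,b,k)=\Big(1+\frac{\gamma}{m_0^2t}\Big)^{-1/2}(m_0t,\,t,\,\gamma),\qquad Q=m_0^2t^2 .
\]
For large $m_0$ this is a family of profiles on $[1,7]$. Where $f=0$ it is a profile on $(0,7]$ with $a'>0$, which we call standard. We now fix $m_0$.

Triples of positive functions $(a,b,k)$ with $a'\ge0$ and $b',k'>0$ form a convex set, and each defines a profile. Choose such a triple which is standard near $t=0$ and for $t\ge6$, and satisfies
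\[
a=\ve,\qquad b=k=1+\ve(t-2)\qquad\text{on }[2,5].
\]
Use it for $2\le r\le7$, and interpolate linearly to the standard triple in $1<r<2$ and $7<r<8$. On $[2,5]$ it has $h=b$, so $(Q,U,W)=(1,1,1)+O(\ve)$. Fix $\ve$ small. Then we can make $(Q,U,W)=(1,1,1)$ near $\{3\le r\le6,\ \frac52\le t\le\frac92\}$ by a cut-off, and all frozen forms stay positive. On this set our form is the twistor form of $dt^2+dx^2$.

\emph{Step 3: surgery.} Let $\chi_1(r)$ and $\chi_2(t)$ be cut-off functions supported in $(3,6)$ and $(\frac52,\frac92)$, equal to $1$ near $[4,5]$ and $[3,4]$ respectively. Replace $dt^2+dx^2$ by $R^{2\chi_1\chi_2}dt^2+dx^2$, and use the twistor form of this metric. The curvature and its covariant derivative are bounded by a multiple of $R^{-2}\log^3R$. The set $\{4\le r\le5,\ 3\le t\le4\}$ is now a fixed Riemannian product $Y\times[0,1]$ scaled by $R$, where $Y$ is a spherical shell.

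Attach a three-handle to $Y\times[0,1]$ along the middle sphere of $Y\times\{0\}$, and call the result $D$. This surgery splits $\bR^3$ into a sphere $X_{\rm in}\supset\{r\le4\}$ and a copy $X_{\rm out}\supset\{r\ge5\}$ of $\bR^3$. Extend the Euclidean metrics on these two subsets to $X_{\rm in}$ and $X_{\rm out}$, making $X_{\rm in}$ conformal to the round sphere. Extend further to a metric on $D$ which is a product near the top and the bottom and is unchanged near the sides. All these choices are made before scaling by $R$.

Replace the twistor space of $Y\times[0,1]$ by that of $D$, scaled by $R$. For $t\le3$ our formulas did not depend on $x\in Y$, so we can use them unchanged over the surgered three-manifold. The forms fit together, because the metrics are products where the pieces meet. For large $R$ the twistor parts have small curvature, and Lemma \ref{adiabatic} covers the other parts. So the form is smooth and positive, except possibly on the part $t<1$ over $X_{\rm in}$. We discard that part.

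\emph{Step 4: closing up over $X_{\rm in}$.} Near $t=1$ we have a family of profiles over $X_{\rm in}$, whose metric is $R^2\varphi^2g_{S^3}$. Compare it with the family $(\varphi^2b,k,\varphi^2Q)$ for the metric $R^2g_{S^3}$. The two Levi-Civita connections differ by $O(1/R)$. Hence the two four-forms differ by the differential of a form of size $O(1/R)$, and a cut-off takes us to the round metric.

Extend the family of profiles from a neighbourhood of $t=1$ to $[0,1]$, so that near $t=0$ it is independent of $x$ and has $k<0$. To do this, extend $b$ and $Q$ as positive increasing functions. Then let $k$ become negative so soon below $t=1$ that $bk<Q$ persists. Here $t$ is just a coordinate, and the extension does not depend on $R$. Lemma \ref{adiabatic} applies. The last term of \eqref{square} is $O(R^{-2})$ and remains closed when multiplied by a function of $t$. So near $t=0$ we may pass to the form $\half\o^2$ of Lemma \ref{profile}.

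Relative to the unit sphere, the profile near $t=0$ is $(R^2b,k,R^2Q)$. Fix $c>|k(0)|$, and take $R$ so large that $R^2b(0)>c$. Continue the three functions monotonically over $(-1,0]$, so that near $t=-1$ they agree with those of Lemma \ref{core} for $s=t+1$. The result is a profile because $k<0$. Also $b+k>0$, because this sum increases from $0$. Lemmas \ref{profile} and \ref{core} now complete our form to a smooth positive form.

\emph{Step 5: the manifold is unchanged.} The original region is obtained from the trivial two-sphere bundle over $B=\{r\le9\}\times[0,7]$ by collapsing the spheres over the bottom face. The new region arises in the same way from the sphere bundle of a rank three vector bundle over a four-manifold $B'$, by Lemma \ref{core}. Here $B'$ is $B$ with a three-handle attached along an unknotted sphere in the bottom face, and a four-handle attached along $X_{\rm in}$. These handles cancel. So $B'\cong B$ relative to the top and side faces. Since $B$ deformation retracts onto these faces, the given trivialisation of the vector bundle over them extends. Thus the two regions are diffeomorphic relative to their boundary.
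\end{proof}

\section{Proof of Theorem \ref{Th1}}\label{sec:Th1}

Let $\s=\half\o^2$ be given by Proposition \ref{admissible}, and write $q=q(\o,d\o)$. Apply Lemma \ref{algebra}(c) to the admissible homotopy over $M\times[0,1]$. Choose $\lambda_0\in(0,1)$ so small that the resulting frames on $M$ are defined near $Z=\{q\le\lambda_0\}$, and $Z\cap A=\emptyset$. We will choose a large number $R$ and then a much larger number $m$. Constants in $O(1/m)$ may depend on $R$. All other constants are independent of $R$ and $m$.

\emph{Charts.} Let $p$ be near $Z$ and $\lambda=q(p)$. A frame at $p$ gives coordinates in which $\o$ agrees with $\o_0+\eta_\lambda$ to first order. Indeed, in any coordinates adapted to the frame, the linear parts differ by a closed two-form, and a quadratic change of coordinates removes it. Dilate these coordinates by $m$. On bounded sets, and uniformly in $p$,
\begin{equation}\label{chart}
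m^6\s=\half m^2\o_0^2+m\big(\o_0\w\eta_\lambda+O(1/m)\big).
\end{equation}
Up to $O(1/m)$, the transition maps on bounded sets are translations composed with the diagonal action of $\SO(3)$.

Measure distances in these charts by $\max(|x|/R,|y|)$. There are universal constants $n_0$ and $\varrho\in(0,\frac1{10})$, and finitely many centres $p_j$, such that
\begin{enumerate}[(i)]
\item every point of $Z$ is within distance $1$ of at least two centres;
\item at most $n_0$ centres lie within distance $200$ of any point;
\item the $y$-coordinates of two centres within distance $200$ differ by at least $4\varrho$.
\end{enumerate}
To find them, take a maximal $\frac14$-separated subset of $Z$, with each point counted twice. Then move the points one after another by at most $\frac14$ in the $y$-direction. Each has only boundedly many earlier neighbours to avoid.

\emph{Concentrating the defect.} Let $k_0(t)$ equal $-1$ for $t\le\varrho$ and $0$ for $t\ge2$, with $k_0'>0$ in between. Let $\chi\ge0$ be supported in $\{|x|<2\}$ and equal $1$ for $|x|\le1$. For a constant $K$, define in the chart of $p_j$
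\[
\beta_j=\half d\big(K\chi(x/R)k_0(t)\,dt\w C\big),\qquad \Lambda_j=-K\chi(x/R)k_0(t)\,S .
\]
These forms have compact support and are singular only along the disc $\{|x|\le2R,\ y=0\}$. The discs are disjoint by (iii). At any fixed distance from the disc,
\[
\beta_j=\o_0\w\Lambda_j+O(1/R),\qquad d\Lambda_j=-\ell_j\,dy_{123}+O(1/R),\qquad \ell_j=K\chi k_0'/t^2\ge0 .
\]
By (i) and (iii), every point of $Z$ has $|x|\le R$ and $\frac32\varrho\le t\le1$ in some chart. So we can fix $K$ such that $q+\sum\ell_j\ge\lambda_0$ everywhere. Replace $m^6\s$ by $m^6\s+m\sum\beta_j$.

\emph{Making the singularities standard.} Fix $i$ and work on $\{|x|\le40R,\ |y|\le\varrho\}$ in the chart of $p_i$. These sets are disjoint for different $i$. Transport the $\Lambda_j$ to this chart by the affine approximations of the transition maps, and put
\[
\Lambda=-\tfrac\lambda3t^3S+\sum_{j\ne i}\Lambda_j .
\]
This is a smooth family of two-forms in $y$, with derivatives in $(x/R,y)$ bounded by (ii) and (iii). It satisfies $d_y\Lambda=-\ell\,dy_{123}$ with $\ell\ge\lambda_0/2$.

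For a small constant $\varrho'$, change $\ell$ by a cut-off so that it equals $1$ for $|y|\le\varrho'$. This changes its moments in $y$ by $O(\varrho'^3)$. Restore the moments of order zero and one by a correction of that size in $\varrho/2<|y|<\varrho$. We obtain $\tilde\ell\ge\lambda_0/4$, with $\varrho'$ independent of $i$, $R$ and $m$. Since $\int(\tilde\ell-\ell)\,dy=0$, there is a family $\Lambda'$, compactly supported in $|y|<\varrho$, with $d_y\Lambda'=-(\tilde\ell-\ell)\,dy_{123}$. After adding $d_y$ of a compactly supported one-form, we have
\[
\Lambda+\Lambda'=-\tfrac13t^3S\qquad\text{for }|y|\le\varrho'/2 .
\]
Multiply $\Lambda'$ by a cut-off in $x/R$ which equals $1$ for $|x|\le30R$. The vanishing of the first moments gives $\int dy_l\w\Lambda'=0$. So $dy_l\w\Lambda'=d_y\Gamma_l$ with $\Gamma_l$ compactly supported. All these primitives come from fixed linear homotopy operators, so they too have bounded derivatives in $(x/R,y)$. Hence
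\[
d\sum_l dx_l\w\Gamma_l=\o_0\w\Lambda'+O(1/R).
\]
Add $m$ times this exact form. On $\{|x|\le30R,\ |y|\le\varrho'/2\}$, the result differs from the expression \eqref{model} with $f=K\chi$ by $m$ times a smooth closed form of size $O(1/R)+O(1/m)$. By Lemma \ref{linear}(b), a further exact change of this size removes the difference on $\{|x|\le25R,\ |y|\le\varrho'/4\}$. Do this for every $i$.

\emph{Conclusion.} Let $B_i=\{|x|\le20R,\ |y|\le\varrho'/5\}$. Outside these boxes, wherever a change has been made, our form is $\half m^2\o_0^2+m\,\o_0\w\eta$. Here $\eta$ is bounded as $m\to\infty$, and
\[
d\eta=\rho_\ell+O(1/R)+O(1/m)
\]
for a function $\ell$ with values in a fixed compact subset of $(0,\infty)$. By Lemma \ref{linear}(a), the form is positive there if $R$, and then $m$, is large. This region contains $Z\setminus\bigcup B_i$, and elsewhere $\s$ was already positive.

Dilating by $100/\varrho'$ turns $B_i$ into the box of Proposition \ref{filling}. Our form becomes a constant multiple of the model with parameters
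\[
100m/\varrho',\qquad 200R/\varrho',\qquad f(x)=(100/\varrho')^3K\chi(2x).
\]
This $f$ does not depend on $i$, $R$ or $m$. So Proposition \ref{filling} fills all the boxes. Dividing by $m^6$, we obtain a smooth positive form on $M$ which is unchanged near $A$.

Outside finitely many disjoint balls, it differs from $\s$ by an exact form. Restriction to the complement of these balls is injective on $H^4$, so the class is $[\s']$.

It remains to identify the homotopy class. The form $dy_{123}$ is globally defined wherever the $\SO(3)$-frames are. Subtracting a suitable non-negative multiple of it turns the admissible homotopy into a homotopy of positive pairs starting at $(\o',\rho')$. Outside the boxes, the end of this homotopy is joined to the new pair by varying $\ell>0$ linearly and making a small perturbation. The homotopy extends over the boxes, because the space of positive pairs with a given orientation is homotopy equivalent to $\SO(6)/\SU(3)=\bR P^7$, and $\pi_6(\bR P^7)=0$. \qed

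\section{Proof of Theorem \ref{Th2}}

For a positive four-form put $\Phi(\s)=\log q(\o,d\o)$. Equation \eqref{coupled} says that $\Phi(\s)$ is constant. By Theorem \ref{Th1} we may start from a positive form in the class $\half\mathfrak a$ and in the given homotopy class. We first make $\Phi$ almost constant by spirals in the manner of Nash \cite{N}, and then solve an elliptic equation.

\emph{Approximate solutions.} Let $w<\Phi(\s)$ be a smooth function. Cover $M$ by seven open sets, each a disjoint union of coordinate balls. Choose subordinate functions $\chi_j\ge0$ with $\sum\chi_j^2=1$. The functions
\[
\tau_j=\big(1-\exp(-\chi_j^2(\Phi(\s)-w))\big)^{1/2}
\]
are smooth and smaller than $1$. On the $j$-th set take a coordinate function $\phi$. Write the current pair as $\o=e^{01}+\Theta_1$, $\rho=\nu(e^0\w\Theta_2-e^1\w\Theta_3)$, with $\nu>0$ and $e^0$ proportional to $d\phi$. Choose orthogonal anti-self-dual forms $\sa_1,\sa_2$, of the same length as $\Theta_2$, on the four-plane $e^0=e^1=0$. By \eqref{quartic}, the loop
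\[
\rho+\nu\tau_j\,e^0\w(\sa_1\cos s+\sa_2\sin s)
\]
consists of positive pairs on which $q$ is multiplied by $1-\tau_j^2$. It contracts through positive pairs. Seven applications of Lemma \ref{corrugation} therefore bring $\Phi$ uniformly as close to $w$ as we like, in the same cohomology and homotopy class.

Thus, for any given $\ve>0$, we may assume $\ve/2<\Phi(\s)-c_0<\ve$ for some constant $c_0$. The number $\ve$ needed below is universal. Fix this $\s$ and its metric $g$.

Repeat the construction, with frequencies $N,N^2,\dots,N^7$, for $w$ in a $C^\infty$-compact family with $|w-c_0|\le\ve/4$. Now $\tau_j=O(\sqrt\ve)$. So $\sa_1,\sa_2$ can be taken to be fixed smooth functions of the point and of the current pair. After $j$ steps, each derivative of the one-jet of the form costs a factor $N^j$. Hence the error in step $j+1$ is $O(N^j/N^{j+1})$. Define
\[
\|u\|_0=\sup|u|+N^{-7/2}[u]_{C^{1/2}},\qquad \|u\|_2=\|u\|_0+\|\nabla u\|_0+\|\nabla^2u\|_0 .
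\]
We obtain forms $\s_{N,w}$, continuous in $w$, with the following properties for large $N$.
\begin{enumerate}[(i)]
\item $\|\Phi(\s_{N,w})-w\|_0=O(1/N)$.
\item The one-jet of $\s_{N,w}$ has $\|\cdot\|_0$-norm bounded independently of $N$ and of the family.
\item The pair of $\s_{N,w}$ differs from that of $\s$ by a relative error of at most a universal multiple of $\sqrt\ve$.
\end{enumerate}
Apply the heat operator of a real-analytic metric for a time which is very short in terms of $N$. This keeps (i)--(iii), closedness and the cohomology class, and makes the forms real-analytic.

\emph{The linearised equation.} Let $\hat\rho=\nu(e^0\w\Theta_3+e^1\w\Theta_2)$ be the three-form conjugate to $d\o$ for the fixed form $\s$. Consider the scalar second-order operator
\[
u\longmapsto\Phi\big(\s_{N,w}+d(u\hat\rho)\big).
\]
We first compute its symbol with $\s$ in place of $\s_{N,w}$, at a unit covector $e^0$. The variation $e^0\w\hat\rho=\nu\,\o\w\Theta_2$ of $\s$ changes $\o$ by $\nu\Theta_2$, and $\rho$ by $\nu e^0\w\Theta_2$. By \eqref{quartic} it changes $\log q$ by $2$. So by (iii), the linearisation $\mathcal L$ of our operator at $u=0$ has leading coefficients $2g^{ij}+O(\sqrt\ve)$. This stays true when we replace $\hat\rho$ by a close real-analytic approximation, which we do. By (ii), all coefficients are bounded in $\|\cdot\|_0$.

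Choose a constant $\mu$ such that $\mathcal L-\mu$ has zeroth-order coefficient at most $-1$. Then $\mathcal L-\mu$ is invertible on H\"older spaces, and the maximum principle gives $\sup|u|\le\sup|(\mathcal L-\mu)u|$. If $\ve$ is below a universal constant, the $W^{2,120}$-estimate for the Laplacian \cite{GT} persists for $\mathcal L$. Therefore
\begin{equation}\label{lowest}
\|u\|_{C^{1,19/20}}\le C_1\sup|(\mathcal L-\mu)u|,
\end{equation}
with $C_1$ independent of $N$ and of the family. On each ball of radius $N^{-7}$, apply the Schauder estimate to $u$ minus its affine Taylor polynomial. This gives
\begin{equation}\label{highest}
\|u\|_2\le C_2N^{7/20}\|(\mathcal L-\mu)u\|_0 .
\end{equation}
Choose a finite rank operator $\Pi:C^0\to C^\infty$ with $\mu C_1\|u-\Pi u\|_{C^{1/2}}\le\half\|u\|_{C^1}$. By \eqref{lowest} and a Neumann series, $\mathcal L-\mu\Pi$ is invertible and satisfies \eqref{highest} with $2C_2$ in place of $C_2$.

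\emph{The exact solution.} We now let $w$ range over a small closed ball $\mathcal B$ about $c_0$ in the finite-dimensional space $c_0+\mathrm{im}\,\Pi$. Consider the equation
\[
\Phi\big(\s_{N,w}+d(u\hat\rho)\big)-\mu\Pi u=w .
\]
Its error at $u=0$ is $O(N^{-1})$, and the inverse of its linearisation has norm $O(N^{7/20})$. By (ii), the non-linear remainder has Lipschitz constant $O(\delta)$ on the ball $\|u\|_2\le\delta$. For $\delta=N^{-1/2}$ and large $N$, the contraction principle gives a solution $u(w)$ in this ball, continuous in $w$.

For large $N$, the map $w\mapsto c_0-\mu\Pi u(w)$ sends $\mathcal B$ to itself. At a fixed point, which exists by Brouwer's theorem,
\[
\Phi\big(\s_{N,w}+d(u\hat\rho)\big)=c_0 .
\]
This is an elliptic equation with real-analytic data, so its $C^{2,1/2}$-solution $u$ is real-analytic \cite{Mo}. The correction is exact and $C^1$-small, so it changes neither the cohomology class nor the homotopy class. \qed

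\section{$\G_2$-structures in dimension seven}

Coupled structures give rise to $\G_2$-structures in several known ways, see \cite{FFR,FR2}. We also use the theorem of Hitchin \cite{H2} and Bryant \cite{B} that a real-analytic half-flat structure on a closed manifold is induced by an embedding as a hypersurface in a manifold with a torsion-free $\G_2$-structure.

\begin{corollary}
Let $M$ be a closed oriented spin six-manifold.
\begin{enumerate}[(a)]
\item For some metric $g$ on $M$, the cone metric $dr^2+r^2g$ is induced by a closed $\G_2$-structure.
\item $M\times S^1$ carries a locally conformally closed $\G_2$-structure with non-zero parallel Lee form.
\item $M$ embeds in a possibly incomplete seven-manifold with holonomy contained in $\G_2$, with non-zero constant mean curvature and with shape operator commuting with the induced almost complex structure.
\end{enumerate}
\end{corollary}

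\begin{proof}
Take a structure from Theorem \ref{Th2}, scaled so that $d\o=3\Re\Psi$. For (a) use $r^2dr\w\o+r^3\Re\Psi=d(r^3\o/3)$. For (b), the form $\varphi=ds\w\o+\Re\Psi$ induces the product metric and satisfies $d\varphi=-3\,ds\w\varphi$.

For (c) use the embedding above. Up to sign, $d\o$ is the shape operator acting on $\Re\Psi$ as a derivation. The part commuting with $J$ acts by half its trace. The part anticommuting with $J$ is mapped injectively to forms of type $(2,1)+(1,2)$. So \eqref{coupled} makes the second part vanish and the trace a non-zero constant.
\end{proof}

\section*{Appendix}

We prove Lemma \ref{algebra}. If $q<0$, then $\rho$ is a sum of two complementary decomposable forms \cite{H1}. The condition $\o\w\rho=0$ then gives a coframe with
\[
\o=\sum e^i\w f^i,\qquad \rho=e^{123}+\gamma f^{123},
\]
and $q$ is a negative multiple of $\gamma^2$. Exchanging the two summands changes the sign of $\gamma$. So all pairs with the same negative $q$ are equivalent, and hence admissible, and their stabiliser is $\SL(3,\bR)$.

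The stabiliser of $(\o_0,\rho_0)$ preserves the plane $x=0$, which is the set of $v$ with $(v\hook\rho_0)^2=0$. From this one reads off that it is generated by $\SO(3)$ and the shears $y\mapsto y+Bx$, with $B$ symmetric and trace-free. For every $\lambda$, the stabiliser $G_\lambda$ of $(\o_0,\rho_\lambda)$ thus has dimension eight. Its Lie algebra is $\mathfrak{so}(3)\oplus\mathfrak p_\lambda$, where $\mathfrak p_\lambda$ consists of the maps $(x,y)\mapsto(-\lambda By,Bx)$.

(a) The orbits of $\mathrm{Sp}(6,\bR)$ have dimension $13$, and $\partial_\lambda$ is transverse to them because $q=\lambda$. So $(g,\lambda)\mapsto g\rho_\lambda$ is a submersion into the $14$-dimensional space of primitive three-forms.

(c) By the proof of (a), the required reductions exist locally. For $\lambda\le0$, the map $\exp:\mathfrak p_\lambda\to G_\lambda/\SO(3)$ is a diffeomorphism. Hence, near a compact subset of $\{q\le0\}$, two local reductions differ by the exponential of a smooth section of $\mathfrak p_q$. Multiplying this section by a cut-off function patches them together. Finitely many such steps prove (c).

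(b) Let $v\hook\o=\vartheta$ and $H=\ker\vartheta/\bR v$. The slice is parametrised by the primitive two-forms $\sa$ on $H$, a space of signature $(2,3)$. The restriction of $v\hook\rho$ to $\ker\vartheta$ descends to a primitive form $\sbb$ on $H$, which is constant along the slice. If $\sbb^2\ne0$, a suitable splitting puts the pair into the form \eqref{quartic} with $e^0=\vartheta$. By continuity, on every slice $q$ is a polynomial of degree at most two, with quadratic part a positive multiple of $\sa^2\sbb^2-(\sa\cdot\sbb)^2$.

We first show that the component of any admissible $\rho$ meets $\{q<0\}$. If $q(\rho)>0$, we use $\SU(3)$ to assume that $\rho=\rho_\lambda$ and $\vartheta$ is proportional to $dy_1$. Then the slice contains all the $\rho_{\lambda'}$. If $\rho=\rho_0$, then either $v\hook\rho_0$ has rank four, or we may assume $v=\partial_{y_1}$ and $\vartheta=dx_1$. In both cases $\sbb\ne0$. So the quadratic part has a negative direction, and $q$ takes negative values arbitrarily near $\rho_0$.

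Now let $q(\rho)<0$, and use the coframe above, with dual frame $e_i,f_i$. If $\sbb^2\ne0$, the quadratic part has negative index at least two. Then $\{q<0\}$ is connected, and its convex hull is the whole slice. If $\sbb^2=0$, there are two cases, up to the stabiliser and the exchange of summands.

In the first case $v=e_1+f_2$. The differential of $q$ at $\rho$ is a non-zero multiple of the wedge product with $e^{123}-\gamma f^{123}$. On the slice it is the pairing with $e^{23}-\gamma f^{31}$, which is independent of $\sbb=e^{23}+\gamma f^{31}$ on $H$. So $q=s_2-s_1^2$ in suitable affine coordinates. Again $\{q<0\}$ is connected with full convex hull.

In the second case $v=e_1$ and $\vartheta=f^1$. The slice consists of the forms $e^{123}+f^1\w\sa$, and $\{q<0\}$ is the complement of the hyperplane $\sa\cdot e^{23}=0$. This hyperplane contains $e^{123}-f^1\w(e^2\w f^3-e^3\w f^2)$. That form is $\rho_0$ in the coframe $dx=(f^1,e^2,e^3)$, $dy=(e^1,-f^2,-f^3)$. So both half-spaces lie in one admissible component, which has full convex hull. \qed

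\end{document}
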